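\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{constraint}{Constraint}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\title{An Optimally Accurate, Energy Stable Approach for Nonconforming
Discontinuous Galerkin Methods with Gauss--Lobatto Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discontinuous Galerkin methods collocated at Gauss--Lobatto nodes can be made
energy stable on nonconforming meshes by the mortar formulation of Kozdon and
Wilcox, apparently at a cost in accuracy. We prove that such mortar methods of
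degree $N$ have worst-case order at most $N$, but that energy stability does not
force this loss. For linear elasticity we construct a corrected method that has
the same nodes and diagonal mass matrices, is energy stable, conservative, and
constant preserving, and converges with order $N+1$ in $L^2$ and order $2N$ at
the nodes. Both orders are best possible. The result holds for every $N\ge1$,
for upwind and energy conserving fluxes, for curved elements with unbalanced
refinement, and with free surfaces and discontinuous materials. The correction
takes a bounded number of operations per node. For $N\ge2$ the order $N+1$ is
also attained by a variant with a sparse matrix.
\end{abstract}

\section{Introduction}

This paper asks how accurate a semi-discrete discontinuous Galerkin method can
be on a nonconforming mesh if its energy, measured with the diagonal
Legendre--Gauss--Lobatto (LGL) mass matrix, is not allowed to grow. The starting
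point is the symmetric flux integral method (SFIM) of Kozdon and
Wilcox~\cite{KW}.

With LGL quadrature, the classical mortar method of Kopriva, Woodruff, and
Hussaini~\cite{KWH}, analyzed by Bui-Thanh and Ghattas~\cite{BG}, admits energy
growth. Kozdon and Wilcox removed the growth by using a skew-symmetric form and
integrating on the mortars. Their main result~\cite[Theorem~3]{KW} is that the
discrete energy is then non-increasing, for curved elements, variable materials,
and inexact quadrature. They proved no error estimate. In their planewave test
the rates for degree $N$ drifted towards $N$, which they read as a possible
price of stability.

The same difficulty is known for summation-by-parts operators. Lundquist and
Nordstr\"om~\cite{LN} showed that norm-compatible interpolation across a
nonconforming interface loses one polynomial degree. Friedrich et
al.~\cite{F1} avoid the loss by changing to a more accurate norm, Chan, Bencomo,
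and Del Rey Fern\'andez~\cite{CBD} observe none after changing to Gauss nodes,
and Almquist, Wang, and Werpers~\cite{AWW} avoid it for equations with second
derivatives in space. Recent convergence theorems for collocated schemes, which
also cover nonlinear systems, give the order of the truncation error, namely $N$
on conforming meshes~\cite{CLS,Ran}. Even with exact integration and upwinding,
the order on general meshes is $N+1/2$~\cite{JP}, and this is sharp for
advection~\cite{Pet}. The energy conserving method of Fu and Shu~\cite{FS}
reaches order $N+1$ on Cartesian meshes.

Here we keep the LGL nodes and the LGL energy, and correct SFIM so that it has
order $N+1$ in $L^2$ and order $2N$ at the nodes (Corollary~\ref{cor:lgl}). We
also show that no stable choice of mortar has worst-case order above $N$
(Theorem~\ref{thm:mortar}), and that no method with non-increasing LGL energy has
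worst-case nodal order above $2N$ (Theorem~\ref{thm:sharp}). The construction
rests on two ideas:
\begin{itemize}
\item a smooth spline is split off from both the trial and the test function,
  after which the only possible source of energy is the quadrature error in the
  divergence theorem; and
\item this error is cancelled by a bilinear form that has the same diagonal, or
  a larger one, but is small whenever the trial function is smooth.
\end{itemize}
The first is a scale splitting in the spirit of the variational multiscale
method~\cite{Hug}, carried out with the extended B-splines of H\"ollig, Reif,
and Wipper~\cite{HRW}. The second is the main contribution. One version of it
uses the telescoping sum behind Bony's paraproduct~\cite{Bony} and the
nonstandard form of Beylkin, Coifman, and Rokhlin~\cite{BCR}. The other uses
high-order dissipation~\cite{KO}, applied after a reflection across the
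boundary~\cite{Bur,Hes}.

Conservation and constant preservation are obtained in~\cite{KW} from
additional constraints on the operators, which call for a watertight mesh and
specially computed metric terms; see also~\cite{KHBG}. The corrected method has
both properties whatever stiffness matrices and projections are used in SFIM.

As in~\cite{KW}, the model problem is variable coefficient elastodynamics. The
analysis applies to any element shape with a positive collocated quadrature, and
LGL hexahedra are treated as a special case.

\section{Continuous Problem}

Let $\TT^d=\mathbb{R}^d/\mathbb{Z}^d$ with $d=2$ or $3$. The domain
$\Omega\subset\TT^d$ is made up of finitely many disjoint Lipschitz domains
$\Omega_p$, the material regions, and $\Omega=\Omega_1=\TT^d$ is allowed. After
scaling, this includes bounded domains as well as periodic ones. The set
$\Sigma=\bigcup_p\partial\Omega_p$ consists of the outer boundary and the
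material interfaces. We write $H^\mu$ for the functions that belong to
$H^\mu(\Omega_p)$ for each $p$, and $\|\cdot\|_\mu$ for the norm.

A state $u=(v,\sigma)$ consists of a velocity and a symmetric stress tensor. With
summation over repeated subscripts, the equations are
\begin{equation}\label{eq:pde}
  B\,\partial_tu=\LL u,\qquad
  Bu=(\rho v_i,\;S_{ijkl}\sigma_{kl}),\qquad
  \LL u=\bigl(\partial_j\sigma_{ij},\;\tfrac12(\partial_jv_i+\partial_iv_j)\bigr).
\end{equation}
The density $\rho$ and the compliance $S$ are continuous on each
$\overline\Omega_p$, and $B$ is symmetric and positive definite. The traction
$\sigma_{ij}n_j$ vanishes on $\partial\Omega$, and the velocity and traction are
continuous across material interfaces.

For two states $u=(v,\sigma)$ and $\hat u=(\hat v,\hat\sigma)$ put
$F_j(u,\hat u)=\sigma_{ij}\hat v_i+\hat\sigma_{ij}v_i$. Then $F$ is symmetric and
\begin{equation}\label{eq:div}
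  \dv F(u,\hat u)=\hat u\cdot\LL u+u\cdot\LL\hat u .
\end{equation}
By the divergence theorem, the energy $\frac12\int_\Omega Bu\cdot u$ of a
solution is constant.

\section{Notation for the Discontinuous Galerkin Method}

\subsection{Mesh and Geometry}

Each $\overline\Omega_p$ is partitioned into closed, possibly curved elements
$e$ of diameter at most $h$. No conformity, balance, or quasi-uniformity is
assumed. We fix a point $x_e\in e$ and let $K_e\supset e$ be the closed ball of
radius $h$ about it.

Up to a null set, the element boundaries are partitioned into mortars $m$. Each
is a relatively open piece of a $C^1$ surface with one element on either side,
and its unit normal $n$ points from the minus to the plus side. On
$\partial\Omega$ there is only a minus side. The outward normal of $e$ is $n^e$.
These mortars are used by the correction, and SFIM may use different ones.

\subsection{Quadrature}

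Each element carries a rule $Q_e(f)=\sum_i\omega_if(x_i)$ with nodes in $e$ and
positive weights, and each mortar carries a positive rule $Q_m$ with nodes in
$m$. The space $V_h$ consists of one state at each node of each element, with
\[
  (q,\phi)_h=\sum_eQ_e(q\cdot\phi),\qquad \|q\|_h^2=(q,q)_h,\qquad
  \EE(q)=\tfrac12(Bq,q)_h .
\]
This is the discrete energy of~\cite{KW} for collocated mass matrices. A function
that appears in place of a member of $V_h$ stands for its nodal values.

The defect in the divergence theorem on $e$ is
\[
  \delta_e(G)=Q_e(\dv G)-\sum_{m\subset\partial e}Q_m(n^e\cdot G).
\]
We impose two constraints, in which $C_0$ and the integer $k\ge2$ are fixed.

\begin{constraint}[Size of the Weights]\label{con:w}
$C_0^{-1}|e|\le Q_e(1)\le C_0|e|$ and $Q_m(1)\le C_0|m|$.
\end{constraint}

\begin{constraint}[Quadrature of Order $k$]\label{con:k}
For $j=0$ and $j=k$, and every vector field $G\in C^{j+1}(K_e)$,
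\[
  |\delta_e(G)|\le C_0|e|\,h^j\,\|\nabla G\|_{W^{j,\infty}(K_e)} .
\]
In particular, $\delta_e$ vanishes on constants.
\end{constraint}

Appendix~\ref{app:lgl} shows that curved LGL elements of degree $N$ satisfy both
constraints with $k=2N$. We write $\lesssim$ for inequalities whose constants
depend only on $d$, $k$, $C_0$, the regions, and the bounds for $B$, and
$\simeq$ when they hold in both directions. Throughout, $h$ is smaller than a
positive number that depends on the same quantities.

For a function $f$, or a family of functions with one member on each $K_e$, set
\[
  \tn{f}_j^2=\sum_e\bigl(|e|+h\,|\partial e\cap\Sigma|\bigr)\,
  \|f\|_{W^{j,\infty}(K_e)}^2 .
\]
By Constraint~\ref{con:w},
\begin{equation}\label{eq:trace}
  \|f\|_h^2+\|f\|_0^2+h\sum_{m\subset\Sigma}Q_m(|f^\pm|^2)\lesssim\tn{f}_0^2 .
\end{equation}
Where $K_e$ leaves the region of $e$, a function in $H^\mu$ is continued by
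Stein's extension operator, which is bounded from $H^\mu(\Omega_p)$ to
$H^\mu(\TT^d)$ for every integer $\mu\ge0$~\cite[Chapter~VI]{Stein}.

The defect enters the method through the symmetric forms
\[
  g_e(w,z)=\delta_e\bigl(F(w,z)\bigr),\qquad g(w,z)=\sum_eg_e(w,z),
\]
which are also defined for families. Constraint~\ref{con:k}, the product rule,
and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:g}
  |g(w,z)|\lesssim h^j\sum_{i=0}^{j+1}\tn{w}_i\,\tn{z}_{j+1-i},
  \qquad j\in\{0,k\}.
\end{equation}

\subsection{Function Spaces}

Let $H_\ell=2^{-\ell}$. A member of $X_\ell$ consists, for each region, of a
state-valued tensor product spline of degree $k+2$ and class $C^{k+1}$ on the
Cartesian grid of spacing $H_\ell$, restricted to the $h$-neighborhood of that
region. These grids are not fitted to the mesh or to $\Sigma$, and
$X_{\ell-1}\subset X_\ell$. We use the levels $\ell_0\le\ell\le L$, where
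$\ell_0$ does not depend on $h$ and $H_L\simeq h$.

Appendix~\ref{app:spline} constructs linear maps $\PP_\ell:V_h\to X_\ell$ from
local least squares fits. We also let $\PP_{\ell_0-1}q$ be the mean of $q$ with
respect to $(\cdot,\cdot)_h$, which is a constant state. The smooth part and the
remainder of $q\in V_h$ are
\[
  \bar q=\PP_Lq\in X_L,\qquad q'=q-\bar q\in V_h .
\]

\begin{lemma}\label{lem:spline}
The maps $\PP_\ell$ reproduce constants, and $\PP_L\bar q=\bar q$. Let
$0\le j\le k+1$ and $2\le\mu\le k+2$ be integers. For $q\in V_h$ and
$u\in H^\mu$,
\begin{align}
  \tn{\PP_\ell q}_j&\lesssim H_\ell^{-j}\|q\|_h
    &&(\ell_0-1\le\ell\le L),\label{eq:inv}\\
  \tn{\PP_\ell u-\PP_{\ell-1}u}_j&\lesssim H_\ell^{\mu-j}\|u\|_\mu
    &&(\ell_0\le\ell\le L),\label{eq:detail}\\
  \tn{\bar u-u}_j&\lesssim h^{\mu-j}\|u\|_\mu&&(j\le\mu-2),\label{eq:app}\\
  \|\bar u-u\|_j&\lesssim h^{\mu-j}\|u\|_\mu&&(j\le\mu),\label{eq:app2}\\
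  \tn{\bar u}_j&\lesssim(1+h^{\mu-j})\|u\|_\mu.\label{eq:high}
\end{align}
\end{lemma}

\section{Discontinuous Galerkin Method}

\subsection{Corrected Formulation}

Let $q=(v,\sigma)$ be the trial function and $\phi=(\hat v,\hat\sigma)$ the test
function. SFIM is $(B\partial_tq,\phi)_h=a_0(q,\phi)$ with
\begin{align*}
  a_0(q,\phi)={}&\sum_e\bigl(\hat\sigma_{ij}^{\top}S^e_jv_i
     -\sigma_{ij}^{\top}S^e_j\hat v_i\bigr)
  +\sum_m\Bigl((\hat v_i^--\hat v_i^+)^{\top}W^mT_i^*\\
  &\qquad+(\hat T_i^-)^{\top}W^m(v_i^*-v_i^-)
     -(\hat T_i^+)^{\top}W^m(v_i^*-v_i^+)\Bigr).
\end{align*}
Here $S_j^e$ are stiffness matrices, $W^m$ is the diagonal matrix of mortar
weights, $v^\pm$ and $T^\pm$ are the velocities and tractions projected to the
mortar, and $(v^*,T^*)$ is a linear numerical flux. The plus side terms are
omitted on $\partial\Omega$. By~\cite[Theorem~3]{KW}, for arbitrary stiffness
matrices and projections,
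\begin{equation}\label{eq:kw}
  a_0(q,q)\le0\qquad\text{for all }q\in V_h
\end{equation}
if the flux is pointwise dissipative, as the upwind flux is. Equality holds for
the central flux. This is the only property of $a_0$ that the correction needs.
We denote by $\|a_0\|$ the norm of this form with respect to $\|\cdot\|_h$.

The smooth parts are continuous within each region, so they need flux terms only
on $\Sigma$. For $w=(v,\sigma)$ and $z=(\hat v,\hat\sigma)$ let
\[
  b(w,z)=\frac12\sum_{m\subset\Sigma\setminus\partial\Omega}
    Q_m\bigl(n\cdot F(w^+-w^-,\,z^++z^-)\bigr)
    -\sum_{m\subset\partial\Omega}Q_m(\hat v_i\sigma_{ij}n_j).
\]
If $w$ satisfies the boundary and interface conditions, then $b(w,\cdot)=0$. By
\eqref{eq:trace},
\begin{equation}\label{eq:b}
  |b(w,z)|\lesssim h^{-1}\tn{w}_0\,\tn{z}_0 .
\end{equation}
For $w\in X_L$, the mortar terms of $g(w,w)$ cancel inside each region, and those
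on $\Sigma$ add up to $2b(w,w)$. Hence \eqref{eq:div} gives
\begin{equation}\label{eq:defect}
  (\LL w,w)_h+b(w,w)=\tfrac12g(w,w).
\end{equation}

The right-hand side has no sign and must be cancelled. We call a bilinear form
$\kappa$ on $V_h$ a \emph{compensator} if, for all $q,\phi\in V_h$ and all
constant states $c$,
\begin{equation}\label{eq:comp}
  \kappa(q,q)\ge\tfrac12g(\bar q,\bar q),\qquad \kappa(c,\phi)=0,\qquad
  |\kappa(q,\phi)|\lesssim h^{-1}\|q\|_h\|\phi\|_h .
\end{equation}
For integers $2\le r<\mu\le k+2$, it has \emph{order $r$ on $H^\mu$} if
\begin{equation}\label{eq:order}
  |\kappa(\bar u,\phi)|\lesssim h^r\|u\|_\mu\|\phi\|_h
  \qquad\text{for all }u\in H^\mu,\ \phi\in V_h .
\end{equation}
For the obvious choice $\frac12g(\bar q,\bar\phi)$, the bound \eqref{eq:g} does
not give \eqref{eq:order}, because the derivatives may fall on the test function.
Better choices are constructed in \S\ref{sec:multi} and \S\ref{sec:sparse}.

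The corrected method is: find $q(t)\in V_h$ such that
$(B\partial_tq,\phi)_h=a(q,\phi)$ for all $\phi\in V_h$, where
\begin{equation}\label{eq:scheme}
  a(q,\phi)=a_0(q',\phi')+(\LL\bar q,\phi)_h-(\LL\bar\phi,q')_h
  +b(\bar q,\bar\phi)-\kappa(q,\phi).
\end{equation}
The splines are differentiated exactly and then evaluated at the nodes. To see
the relation with SFIM, let $\tau(w,\phi)=(\LL w,\phi)_h-a_0(w,\phi)$ be the
truncation error of SFIM. For the central flux and $\Sigma=\emptyset$, the
skew-symmetry of $a_0$ turns \eqref{eq:scheme} into
\[
  a(q,\phi)=a_0(q,\phi)+\tau(\bar q,\phi)-\tau(\bar\phi,q')-\kappa(q,\phi).
\]
In general, taking $\phi=q$ in \eqref{eq:scheme} and using \eqref{eq:defect}
gives the energy rate
\begin{equation}\label{eq:rate}
  \frac{d\EE}{dt}=a(q,q)=a_0(q',q')+\tfrac12g(\bar q,\bar q)-\kappa(q,q).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Constraints~\ref{con:w} and~\ref{con:k} and inequality
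\eqref{eq:kw} hold, and let $\kappa$ be a compensator.
\begin{enumerate}
\item[(i)] Method \eqref{eq:scheme} is energy stable:
  $d\EE/dt\le a_0(q',q')\le0$.
\item[(ii)] Every constant state $c$ that satisfies the boundary condition is a
  steady solution, and $(Bq,c)_h$ is conserved. Thus total momentum is conserved,
  and so is total strain if $\partial\Omega=\emptyset$.
\item[(iii)] $\|a\|\lesssim\|a_0\|+h^{-1}$.
\item[(iv)] Let $\kappa$ have order $r$ on $H^\mu$. Let
  $u\in C([0,t];H^\mu)\cap C^1([0,t];H^r)$ solve \eqref{eq:pde} with its boundary
  and interface conditions, and let $q(0)=u(0)$ at the nodes. Then
  \begin{equation}\label{eq:error}
    \|q(t)-u(t)\|_h+\|\bar q(t)-u(t)\|_0\lesssim
    (1+t)\,h^r\max_{[0,t]}\bigl(\|u\|_\mu+\|\partial_tu\|_r\bigr).
  \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{eq:rate}, \eqref{eq:comp}, and \eqref{eq:kw}.

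For (ii), we have $\bar c=c$ and $c'=0$, so every term of $a(c,\phi)$ vanishes.
Therefore
\[
  0\ge a(q+\lambda c,q+\lambda c)=a(q,q)+\lambda\,a(q,c)
\]
for all real $\lambda$, which forces $a(q,c)=0$.

Part (iii) follows from \eqref{eq:trace}, \eqref{eq:inv}, \eqref{eq:b}, and
\eqref{eq:comp}.

For (iv), let $\xi=q-\bar u\in V_h$. Then
$(B\partial_t\xi,\phi)_h=a(\xi,\phi)+R(\phi)$ with
$R(\phi)=a(\bar u,\phi)-(B\partial_t\bar u,\phi)_h$. The remainder of $\bar u$ is
zero because $\PP_L\bar u=\bar u$. Since $r\ge2$ and $d\le3$, equation
\eqref{eq:pde} holds at every node, and $b(u,\cdot)=0$. Thus
\[
  R(\phi)=\bigl(\LL(\bar u-u)-B\,\partial_t(\bar u-u),\phi\bigr)_h
  +b(\bar u-u,\bar\phi)-\kappa(\bar u,\phi).
\]
Apply \eqref{eq:app} to $u\in H^{r+1}$ with $j=0,1$ and to $\partial_tu\in H^r$
with $j=0$. Together with \eqref{eq:trace}, \eqref{eq:inv}, \eqref{eq:b}, and
\eqref{eq:order}, this gives
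\[
  |R(\phi)|\lesssim h^r\bigl(\|u\|_\mu+\|\partial_tu\|_r\bigr)\|\phi\|_h .
\]
As $a(\xi,\xi)\le0$, we have $d\EE(\xi)/dt\le R(\xi)$. Also
$\|\xi(0)\|_h\lesssim h^r\|u(0)\|_r$. Integration in time bounds $\|\xi(t)\|_h$
by the right-hand side of \eqref{eq:error}. Finally, $q-u=\xi+(\bar u-u)$ and
$\bar q-u=\bar\xi+(\bar u-u)$, so \eqref{eq:inv} and \eqref{eq:app} complete the
proof.
\end{proof}

\subsection{A Compensator without Dissipation}\label{sec:multi}

The defect $g(\bar q,\bar q)$ couples all pairs of scales in $\bar q$. Since $g$
is symmetric, the finer scale of each pair can be assigned to the trial function
without changing the diagonal. This leads to
\begin{equation}\label{eq:multi}
  \kappa(q,\phi)=\frac12\sum_{\ell=\ell_0}^{L}
  g\bigl(\PP_\ell q-\PP_{\ell-1}q,\;\PP_\ell\phi+\PP_{\ell-1}\phi\bigr).
\end{equation}

\begin{theorem}\label{thm:multi}
The form \eqref{eq:multi} is a compensator. It has order $r$ on $H^{r+1}$ for
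$2\le r<k$, and order $k$ on $H^{k+2}$. With this choice
$d\EE/dt=a_0(q',q')$, so the central flux conserves the energy exactly.
\end{theorem}

\begin{proof}
For $\phi=q$, term $\ell$ of the sum is
$g(\PP_\ell q,\PP_\ell q)-g(\PP_{\ell-1}q,\PP_{\ell-1}q)$. The sum telescopes,
and $g$ vanishes on pairs of constants, so
$\kappa(q,q)=\frac12g(\bar q,\bar q)$. The energy identity follows from
\eqref{eq:rate}. Each $\PP_\ell$ reproduces constants, so $\kappa(c,\phi)=0$. By
\eqref{eq:g} and \eqref{eq:inv},
\[
  |\kappa(q,\phi)|\lesssim h^k\sum_{\ell\le L}H_\ell^{-k-1}\|q\|_h\|\phi\|_h
  \lesssim h^{-1}\|q\|_h\|\phi\|_h .
\]

To find the order, write $\bar u=u+(\bar u-u)$. Apply \eqref{eq:detail} to the
first term, and \eqref{eq:inv} and \eqref{eq:app} to the second. Since
$h\lesssim H_\ell$,
\[
  \tn{\PP_\ell\bar u-\PP_{\ell-1}\bar u}_j\lesssim H_\ell^{\mu-j}\|u\|_\mu,
  \qquad0\le j\le k+1 .
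\]
Now \eqref{eq:g} and \eqref{eq:inv} give
\[
  |\kappa(\bar u,\phi)|\lesssim
  h^k\sum_{\ell=\ell_0}^LH_\ell^{\mu-k-1}\,\|u\|_\mu\|\phi\|_h .
\]
The geometric sum is $O(h^{r-k})$ if $\mu=r+1\le k$, and it is $O(1)$ if
$\mu=k+2$.
\end{proof}

\subsection{A Sparse Compensator}\label{sec:sparse}

The form \eqref{eq:multi} couples all nodes through the coarse levels. These
levels can be dropped if some dissipation is added. Fix an integer $r\ge2$ with
$\lfloor3r/2\rfloor\le k$ and put $s=\lfloor r/2\rfloor+1$, so that
\begin{equation}\label{eq:s}
  s\le r,\qquad 2s\ge r+1,\qquad k-s+1\ge r .
\end{equation}
Let $\pi w$ be the family of Taylor polynomials of $w$ of degree $s-1$ at the
points $x_e$, and let $\pi_0w$ be the family of constants $w(x_e)$. The
compensator is
\begin{equation}\label{eq:sparse}
  \kappa(q,\phi)=g(\bar q-\pi\bar q,\,\pi\bar\phi)
  +\tfrac12g(\pi\bar q-\pi_0\bar q,\,\pi\bar\phi+\pi_0\bar\phi)
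  +\gamma h^{2s-1}\langle\bar q,\bar\phi\rangle ,
\end{equation}
where $\gamma>0$. If $\Sigma=\emptyset$, then
$\langle w,z\rangle=\int\nabla^sw\cdot\nabla^sz$. Otherwise that integral would
produce inconsistent boundary terms, and we apply it to reflections of $w$ and
$z$. Appendix~\ref{app:ext} gives the construction and proves the next lemma.

\begin{lemma}\label{lem:diss}
There is a symmetric nonnegative form $\langle\cdot,\cdot\rangle$ on $H^s$ that
vanishes when one argument is constant and satisfies
\begin{gather}
  |\langle w,z\rangle|\lesssim\|w\|_s\|z\|_s,\qquad
  |\langle w,z\rangle|\lesssim\|w\|_{r+1}\|z\|_{2s-r-1},\label{eq:shift}\\
  \tn{\nabla^s\bar q}_0^2\lesssim\langle\bar q,\bar q\rangle
  \qquad(q\in V_h).\label{eq:coer}
\end{gather}
Its matrix in the B-spline basis of $X_L$ has a bounded number of nonzero entries
in each row.
\end{lemma}

\begin{theorem}\label{thm:sparse}
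There is a $\gamma_0\lesssim1$ such that, for each fixed $\gamma\ge\gamma_0$, the
form \eqref{eq:sparse} is a compensator of order $r$ on $H^{r+1}$. The constants
may depend on $\gamma$.
\end{theorem}

\begin{proof}
Let $w=\bar q$. Since $g$ is symmetric and $g(\pi_0w,\pi_0w)=0$,
\[
  \kappa(q,q)-\tfrac12g(w,w)
  =\gamma h^{2s-1}\langle w,w\rangle-\tfrac12g(w-\pi w,\,w-\pi w).
\]
Taylor's theorem gives $\tn{w-\pi w}_j\lesssim h^{s-j}\tn{\nabla^sw}_0$ for
$j=0,1$. By \eqref{eq:g} with $j=0$ and by \eqref{eq:coer},
\[
  \tfrac12|g(w-\pi w,\,w-\pi w)|\le\gamma_0h^{2s-1}\langle w,w\rangle
\]
for some $\gamma_0\lesssim1$. This proves the first condition in
\eqref{eq:comp}. The second is immediate.

For any $z\in X_L$ we have
$\tn{\pi z}_j\lesssim\sum_{i<s}h^{\max(i-j,0)}\tn{z}_i$. Hence \eqref{eq:inv}
gives
\begin{equation}\label{eq:taylor}
  \tn{\pi\bar\phi}_j+\tn{\pi_0\bar\phi}_j\lesssim h^{-\min(j,s-1)}\|\phi\|_h .
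\end{equation}
The third condition in \eqref{eq:comp} follows from \eqref{eq:g},
\eqref{eq:inv}, \eqref{eq:shift}, and \eqref{eq:taylor}.

It remains to prove \eqref{eq:order}. By \eqref{eq:high}, each of $\bar u$,
$\pi\bar u$, and $\pi_0\bar u$ has $\tn{\cdot}_i$ norm
$\lesssim(1+h^{r+1-i})\|u\|_{r+1}$. So the first two terms of
$\kappa(\bar u,\phi)$ are bounded by a multiple of $\|u\|_{r+1}\|\phi\|_h$ times
\[
  h^k\sum_{i=0}^{k+1}(1+h^{r+1-i})\,h^{-\min(k+1-i,\,s-1)}
  \lesssim h^{k-s+1}+h^r\lesssim h^r ,
\]
where \eqref{eq:s} was used. For the last term, \eqref{eq:shift},
\eqref{eq:app2}, and \eqref{eq:inv} give
\[
  |\langle\bar u,\bar\phi\rangle|
  \lesssim\|u\|_{r+1}\|\bar\phi\|_{2s-r-1}+\|\bar u-u\|_s\|\bar\phi\|_s
  \lesssim h^{r+1-2s}\|u\|_{r+1}\|\phi\|_h .
\]
Multiplication by $\gamma h^{2s-1}$ completes the proof.
\end{proof}

\subsection{Tensor Product Elements with LGL Quadrature}

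Let each element be the image of $[-1,1]^d$ under a diffeomorphism $x^e$ with
Jacobian determinant $J^e$, and let $h_e$ be its diameter. We assume the usual
regularity for curved elements,
\begin{equation}\label{eq:regular}
  |\partial^\alpha x^e|\le Ch_e^{|\alpha|}\quad(1\le|\alpha|\le2N+1),\qquad
  J^e\ge h_e^d/C .
\end{equation}
This holds uniformly for all meshes obtained from a fixed mesh of smooth
nondegenerate elements by repeatedly splitting any chosen elements into $2^d$
children. The degree may vary between elements, from $N$ up to a fixed bound. The
nodes are the mapped LGL nodes, the weights are the LGL weights times $J^e$, and
$q\in V_h$ is identified with its mapped polynomial interpolant. The rules $Q_m$
are those of Appendix~\ref{app:lgl}.

\begin{corollary}\label{cor:lgl}
On these meshes, method \eqref{eq:scheme} with either compensator has properties
(i)--(iii) of Theorem~\ref{thm:main}, where $\EE$ is the LGL energy. For nodal
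initial data the following estimates hold on bounded time intervals, uniformly
over the meshes.
\begin{enumerate}
\item[(a)] With \eqref{eq:multi} and any $N\ge1$, if
  $u\in C(H^{2N+2})\cap C^1(H^{2N})$, then
  \[
    \|q-u\|_{L^2(\Omega)}=O(h^{N+1}),\qquad
    \|q-u\|_h+\|\bar q-u\|_{L^2(\Omega)}=O(h^{2N}).
  \]
\item[(b)] Let $N\ge2$ and $u\in C(H^{N+2})\cap C^1(H^{N+1})$. Then
  $\|q-u\|_{L^2(\Omega)}=O(h^{N+1})$, both with \eqref{eq:multi} and with
  \eqref{eq:sparse} for $r=N+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Appendix~\ref{app:lgl} we may take $k=2N$. For $N\ge2$ we have $N+1<2N$ and
$\lfloor3(N+1)/2\rfloor\le2N$. Theorems~\ref{thm:main}--\ref{thm:sparse}
therefore give \eqref{eq:error} with $r=2N$ in case (a) and $r=N+1$ in case (b).
Under \eqref{eq:regular}, $\|\cdot\|_h$ is equivalent to the $L^2$ norm on $V_h$,
and the $L^2$ error of nodal interpolation is $O(h^{N+1})\|u\|_{N+1}$.
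\end{proof}

\subsection{Comment on the Implementation of \eqref{eq:scheme}}

The mass matrix is diagonal, and no global system is solved. The maps $\PP_\ell$
need only the moments $\sum\omega_iq_ix_i^\alpha$ over the cells of level $\ell$,
and the moments of a cell are the sums of those of its children. The forms $g$ on
$X_\ell$ and $b$ on $X_L$, and the three terms of \eqref{eq:sparse}, have sparse
matrices in the B-spline bases. These matrices depend only on the geometry and
the quadrature, and are assembled once. All levels together have $O(h^{-d})$
coefficients, which is at most a multiple of the number of elements. The
operations on the test function are the transposes of those on the trial
function. Hence one evaluation of \eqref{eq:scheme} takes one evaluation of SFIM
and a bounded number of further operations per node.

With \eqref{eq:sparse} on a quasi-uniform LGL mesh, the matrix of the whole
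method has a bounded number of nonzero entries in each row. If
$\Sigma=\emptyset$, it couples only nodes within a distance $O(h)$.

\section{Sharpness of the Results}

The $L^2$ order $N+1$ is that of best approximation in $V_h$. We now show that a
better mortar cannot replace the correction, and that the nodal order $2N$ is
optimal. In this section $\Omega=\TT^d$, the material is constant, and the
elements are cubes of side $h$ or $h/2$ and degree $N$, with $1/h$ an even
integer. On an interval of length $h$, the LGL rule overestimates the integral of
a monic polynomial of degree $2N$ by $c_Nh^{2N+1}$, where $c_N>0$.

\subsection{Comparison with Mortar Methods}

Fill the slabs $jh<x_2<(j+1)h$ alternately with large and small cubes. An
\emph{interface} $f$ is either a conforming face or a large face together with
the small faces opposite it. Let $Q_f^\pm$ be the LGL face rules on its two
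sides, and put $\|q\|_f^2=Q_f^-(|q^-|^2)+Q_f^+(|q^+|^2)$. By a \emph{stable
mortar method} we mean a scheme
\begin{equation}\label{eq:mortar}
  (B\partial_tq,\phi)_h=(\LL q,\phi)_h+\sum_f\beta_f(q,\phi),
\end{equation}
where $\LL q$ is computed from the element polynomials and the bilinear forms
$\beta_f$ satisfy:
\begin{enumerate}
\item[(M1)] $|\beta_f(q,\phi)|\le C\|q\|_f\|\phi\|_f$, uniformly in $f$ and $h$;
\item[(M2)] $\beta_f(q,\cdot)=0$ if $f$ is conforming and $q^-=q^+$ on $f$;
\item[(M3)] $\beta_f(q,q)+\frac12Q_f^-\bigl(n\cdot F(q^-,q^-)\bigr)
  -\frac12Q_f^+\bigl(n\cdot F(q^+,q^+)\bigr)\le0$.
\end{enumerate}
By summation-by-parts, the expression in (M3) is the contribution of $f$ to
$d\EE/dt$. Summation-by-parts also puts the LGL version of SFIM in the form
\eqref{eq:mortar}, with either the full-side or the split-side mortars
of~\cite{KW}. Condition (M3) is then the mortar-by-mortar statement
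of~\cite[Theorem~3]{KW}.

The next theorem turns the quadrature mismatch identified in~\cite{LN} into a
lower bound for the error.

\begin{theorem}\label{thm:mortar}
Let $t_*>0$. There is a finite set of smooth solutions with the following
property. For every stable mortar method there is an $\eta_0>0$ such that, for
all small $h$ and any discrete initial data, one of these solutions has
$\max_{[0,t_*]}\|q-u\|_h\ge\eta_0h^N$. The same holds for the $L^2$ error.
\end{theorem}

\begin{proof}
Let $Y$ be the space of state-valued trigonometric polynomials in $x_1$ of degree
at most $N$. It is invariant under \eqref{eq:pde}. For a small fixed
$t_0\le t_*$ the map $u(0)\mapsto\int_0^{t_0}u\,dt$ is invertible on $Y$. Choose
solutions whose time integrals form a basis of $Y$, and let $\eta h^N$ be the
largest of their errors.

The right-hand side of \eqref{eq:mortar} is at most
$Ch^{-1}\|q\|_h\|\phi\|_h$ in absolute value. Integrate \eqref{eq:mortar} over
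$[0,t_0]$ and replace $q$ by the nodal values of $u$. For the basis element
$y=\int_0^{t_0}u\,dt$ we have $B(u(t_0)-u(0))=\LL y$, and interpolating $y$
changes $\LL y$ by $O(h^N)$. By (M2),
\[
  \Bigl|\sum_{f\ \text{nonconforming}}\beta_f(y,\phi)\Bigr|
  \le C(\eta+h)h^{N-1}\|\phi\|_h .
\]
The $h^{-d}$ nonconforming interfaces use disjoint sets of degrees of freedom.
For $\phi$ supported on these, $\|\phi\|_h^2\simeq h\sum_f\|\phi\|_f^2$, the sum
being over nonconforming interfaces. So the squared norms of the functionals
$\beta_f(y,\cdot)$, summed over these $f$ and over the basis, add up to at most
$C(\eta+h)^2h^{2N-1}$. Hence there is one nonconforming $f$ with
\begin{equation}\label{eq:oneface}
  |\beta_f(y,\phi)|\le C(\eta+h)h^{N+(d-1)/2}\|y\|_0\|\phi\|_f
  \qquad\text{for all }y\in Y .
\end{equation}

Let $x^f$ be the center of $f$ and $\theta=\sin(2\pi(x_1-x_1^f))/(2\pi)$. Take
$y\in Y$ with $v_1=\theta^N$, $\sigma_{12}=\sigma_{21}=\pm\theta^N$, and all
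other components zero. Then $\|y\|_f\le Ch^{N+(d-1)/2}$, so
\eqref{eq:oneface} gives $|\beta_f(y,y)|\le C(\eta+h)h^{2N+d-1}$. On $f$ we have
\[
  \tfrac12F_2(y,y)=\pm\theta^{2N}=\pm(x_1-x_1^f)^{2N}+O(h^{2N+2}).
\]
For one choice of sign, the last two terms of (M3) therefore add up to
\[
  \bigl(c_N(1-4^{-N})+O(h^2)\bigr)h^{2N+d-1}.
\]
Thus (M3) implies $c_N(1-4^{-N})\le C(\eta+h)$, which bounds $\eta$ from below.
The $L^2$ statement follows because the interpolation error is $O(h^{N+1})$.
\end{proof}

The mesh in this theorem has nonconforming faces throughout the domain. The
theorem does not determine the rate of SFIM on the meshes tested in~\cite{KW},
where these faces lie on a fixed set of planes.

\subsection{Optimality of the Nodal Order}

Now use large cubes for $0<x_1<1/2$ and small cubes for $1/2<x_1<1$. For an
isotropic material with unit density and unit shear modulus, let $u$ be the shear
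wave whose nonzero components are
$v_2=\sigma_{12}=\sigma_{21}=1+\cos2\pi(x_1+t)$.

\begin{theorem}\label{thm:sharp}
There is an $\eta_0>0$ such that, for all small $h$, every function
$q:[0,1]\to V_h$ with non-increasing energy $\EE(q(t))$ satisfies
$\sup_{[0,1]}\|q-u\|_h\ge\eta_0h^{2N}$.
\end{theorem}

\begin{proof}
The energy density is $\varepsilon=(1+\cos2\pi(x_1+t))^2$. Summing the quadrature
errors of the elements and using periodicity gives
\begin{align*}
  \EE(u(t))&=\frac32+\frac{c_N(1-4^{-N})}{(2N)!}\,h^{2N}
  \int_0^{1/2}\partial_1^{2N}\varepsilon\,dx_1+O(h^{2N+1})\\
  &=\frac32+c\,h^{2N}\sin2\pi t+O(h^{2N+1}),\qquad c\ne0 .
\end{align*}
So $\EE(u(t))$ increases by at least $|c|h^{2N}/2$ between two times in $[0,1]$,
while $\EE(q(t))$ does not increase. Since
$|\EE(q)-\EE(u)|\le C\|q-u\|_h$ whenever $\|q-u\|_h\le1$, the claim follows.
\end{proof}

\section{Conclusions}

We have shown that the LGL energy can be kept from growing on curved
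nonconforming meshes without any loss in the order of convergence. Two steps were
needed:
\begin{itemize}
\item separating a smooth part from the trial and test functions; and
\item cancelling the defect in the divergence theorem by a form that is small on
  smooth trial functions.
\end{itemize}
The resulting method has the stability, global conservation, and constant
preservation properties proved for SFIM in~\cite{KW}. It also has the optimal
orders $N+1$ in $L^2$ and $2N$ at the nodes, whereas stable mortar methods are
limited to order $N$.

The estimates are asymptotic and are expressed in terms of the largest element
size. Their constants depend on the auxiliary spline grid, and we have not tested
the method computationally. The sparse variant requires $N\ge2$, adds
dissipation, and couples reflected points near boundaries and material
interfaces. We do not know whether order $N+1$ can be reached in the presence of
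boundaries with a stencil of radius $O(h)$.

\appendix

\section{Construction of the Spline Projections}\label{app:spline}

Here we define $\PP_\ell$ and prove Lemma~\ref{lem:spline}. Each region and each
component is treated separately. Cells are half-open, and a cell is
\emph{interior} if it lies in $\overline\Omega_p$. A Lipschitz domain satisfies a
uniform cone condition. So $\ell_0$ can be fixed such that, for $\ell\ge\ell_0$,
every point of $\overline\Omega_p$ is within $CH_\ell$ of an interior cell. We
also take $\ell_0$ so large that the balls used below embed in the torus, and
polynomials are understood in local coordinates. Let $\mathbb{Q}$ be the
polynomials of degree at most $k+2$ in each variable, and let $\|\cdot\|_{h,D}$ be
the discrete norm over the nodes of the region that lie in $D$.

There is a $\Lambda=\Lambda(d,k)\ge1$ such that, if $H_\ell\ge\Lambda h$, then
every interior cell $D$ satisfies
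\begin{equation}\label{eq:ls}
  \|y\|_{h,D}^2\simeq H_\ell^d\sup_D|y|^2\simeq\|y\|_{L^2(D)}^2,
  \qquad y\in\mathbb{Q}.
\end{equation}
The upper bound for $\|y\|_{h,D}$ follows from Constraint~\ref{con:w}. For the
lower bound, Markov's inequality shows that $|y|\ge\frac12\sup_D|y|$ on a subcube
of side $\vartheta H_\ell$, where $\vartheta=\vartheta(d,k)>0$. If
$h<\vartheta H_\ell/4$, the elements that meet the concentric cube of half this
side cover it and lie inside the subcube. Constraint~\ref{con:w} then gives the
bound. We define $L$ by $\Lambda h\le H_L<2\Lambda h$.

Let $y_D(q)\in\mathbb{Q}$ minimize $\|q-y\|_{h,D}$. By \eqref{eq:ls},
$\sup_D|y_D(q)|\lesssim H_\ell^{-d/2}\|q\|_{h,D}$. Let $\varphi_\nu$ be the
B-splines of level $\ell$. Every $y\in\mathbb{Q}$ has a unique expansion
$y=\sum\lambda_\nu(y)\varphi_\nu$, and the B-splines that do not vanish on a cell
form a basis of $\mathbb{Q}$ there. By scaling,
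$|\lambda_\nu(y)|\lesssim\sup_D|y|$ for any cell $D$ within $CH_\ell$ of the
support of $\varphi_\nu$.

For each B-spline of $X_\ell$ choose such an interior cell $D_\nu$, inside the
support whenever this is possible. Following~\cite{HRW}, the coefficients of
$\PP_\ell q$ are set in two steps:
\begin{itemize}
\item If $D_\nu$ lies in the support of $\varphi_\nu$, the coefficient is
  $\lambda_\nu(y_{D_\nu}(q))$. This determines $\PP_\ell q$ on every interior
  cell.
\item Each remaining coefficient is $\lambda_\nu\bigl((\PP_\ell q)|_{D_\nu}\bigr)$.
\end{itemize}
When the procedure is applied to the nodal values of $\PP_\ell q$, the fits return
its polynomial pieces, and both steps return the same coefficients. So $\PP_\ell$
is idempotent. It is also local and reproduces polynomials.

For a cell $D$, let $D^*$ be the concentric ball of radius $CH_\ell$, with $C$
large enough, and let $D^\circ$ be the union of the interior cells in $D^*$. The
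coefficient bounds above, applied to $q-y$, give
\begin{equation}\label{eq:local}
  \|\PP_\ell q-y\|_{W^{j,\infty}(D)}\lesssim H_\ell^{-j-d/2}\|q-y\|_{h,D^\circ},
  \qquad y\in\mathbb{Q},\quad0\le j\le k+1 .
\end{equation}
Here and below, norms over $D$ are restricted to the $h$-neighborhood of the
region. The balls $D^*$ have bounded overlap. Since $\Sigma$ is a finite union of
Lipschitz surfaces, the weights $|e|+h|\partial e\cap\Sigma|$ of the elements
with $K_e\cap D\ne\emptyset$ add up to $O(H_\ell^d)$. Therefore
\begin{equation}\label{eq:cells}
  \tn{f}_j^2\lesssim\sum_p\sum_DH_\ell^d\,\|f\|_{W^{j,\infty}(D)}^2 .
\end{equation}
Taking $y=0$ in \eqref{eq:local} proves \eqref{eq:inv} for $\ell\ge\ell_0$. For
the mean, \eqref{eq:inv} is the Cauchy--Schwarz inequality.

For $u\in H^\mu$, let $y$ be the averaged Taylor polynomial of degree $\mu-1$ of
the extension of $u$ on $D^*$, and put $U_D=\|u\|_{H^\mu(D^*)}$. The
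Bramble--Hilbert and Sobolev estimates~\cite[Chapter~4]{BS} give, for $d\le3$,
\begin{align*}
  \|u-y\|_{H^j(D^*)}&\lesssim H_\ell^{\mu-j}U_D&&(j\le\mu),\\
  \|u-y\|_{W^{j,\infty}(D^*)}&\lesssim H_\ell^{\mu-j-d/2}U_D&&(j\le\mu-2).
\end{align*}
The first estimate bounds every derivative of $y$ in $L^2(D^*)$ by $CU_D$, and so
in $L^\infty(D^*)$ by $CH_\ell^{-d/2}U_D$. The second gives
$\|u-y\|_{h,D^*}\lesssim H_\ell^\mu U_D$. Hence, by \eqref{eq:local},
\[
  \|\PP_\ell u-y\|_{W^{j,\infty}(D)}\lesssim H_\ell^{\mu-j-d/2}U_D,
  \qquad0\le j\le k+1 .
\]
If $\ell>\ell_0$ and $D^*$ is enlarged by a fixed factor, the same polynomial
serves for $\PP_{\ell-1}u$. The triangle inequality and summation over the cells,
using \eqref{eq:cells}, now give \eqref{eq:detail}--\eqref{eq:high}. For
$\ell=\ell_0$, estimate \eqref{eq:detail} follows from \eqref{eq:inv} and
$\|u\|_h\lesssim\|u\|_2$.

\section{Construction of the Dissipation}\label{app:ext}

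To prove Lemma~\ref{lem:diss} we need an extension operator that uses only a few
values of the function at each point. We use a Hestenes-type
extrapolation~\cite{Hes} on dyadic layers, in the manner of
Burenkov~\cite[Chapter~6]{Bur}.

\subsection{Extension across a Lipschitz Boundary}

Put $M=r+1$. First let the region be $\{\varrho<0\}$, where
$\varrho(x)=\psi(x_1,\dots,x_{d-1})-x_d$ and $\psi$ is Lipschitz. For
$i\in\mathbb{Z}$ let $l_i=2^{-i}$. Choose a smooth partition of unity $\zeta_i$
on $\{\varrho>0\}$, with $\zeta_i$ supported in $\{l_i/8<\varrho<l_i/2\}$ and
$|\nabla^j\zeta_i|\lesssim l_i^{-j}$. It is obtained by mollifying cutoffs of
$\varrho/l_i$ and normalizing. Set $Ew=w$ in the region, and outside it set
\[
  Ew=\sum_i\zeta_i\,\mathcal{T}_iw,\qquad
  \mathcal{T}_iw(x)=\sum_{\nu=1}^M(-1)^{\nu+1}\binom M\nu
  w(x+\nu l_i\mathbf{e}_d).
\]
All sampled points lie in the region, and $\mathcal{T}_i$ reproduces polynomials
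of degree less than $M$.

The layers $A_i=\{l_i/8<\varrho<l_i/4\}$ cover the exterior up to a null set. On
$A_i$,
\[
  Ew=\mathcal{T}_{i+1}w+\zeta_i\,(\mathcal{T}_i-\mathcal{T}_{i+1})w .
\]
For $x\in A_i$ the sampled points lie on the segment
$x+[l_i/2,Ml_i]\mathbf{e}_d$, which is contained in
$\tilde A_i=\{l_i/4<-\varrho<Ml_i\}$. The operator
$\mathcal{T}_i-\mathcal{T}_{i+1}$ commutes with derivatives and annihilates
polynomials of degree less than $M$. Taylor's formula along the segment and
Minkowski's inequality give
\[
  \|\nabla^{j'}(\mathcal{T}_i-\mathcal{T}_{i+1})w\|_{L^2(A_i)}
  \lesssim l_i^{\,j-j'}\|\nabla^jw\|_{L^2(\tilde A_i)},\qquad0\le j'\le j\le M .
\]
By the product rule,
$\|\nabla^jEw\|_{L^2(A_i)}\lesssim\|\nabla^jw\|_{L^2(\tilde A_i)}$, and the
layers $\tilde A_i$ have bounded overlap. If $w\in C_c^\infty(\mathbb{R}^d)$,
then $\nabla^j(Ew-w)=O(\varrho^{M-j})$ in the exterior for $j\le M$, so the
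derivatives of $Ew$ up to order $M$ have no singular part on the boundary. By
density, $E$ is bounded in $H^j$ for $0\le j\le M$.

The value $Ew(x)$ uses only points within $8M\varrho(x)$ of $x$. For a general
region we can therefore apply the construction in finitely many boundary charts,
use the identity in the interior, and combine the results with a smooth partition
of unity. This gives a fixed neighborhood $U_p$ of $\overline\Omega_p$ and an
extension $E$ with
\[
  E1=1,\qquad\|Ew\|_{H^j(U_p)}\lesssim\|w\|_{H^j(\Omega_p)}\quad(0\le j\le r+1).
\]
If $\Omega_p=\TT^d$, then $E$ is the identity.

\subsection{Properties of the Dissipation}

Take $\chi_p\in C_c^\infty(U_p)$ with $\chi_p\ge0$ and $\chi_p=1$ near
$\overline\Omega_p$, and define
\[
  \langle w,z\rangle=\sum_p\int_{U_p}\chi_p\,\nabla^sEw\cdot\nabla^sEz .
\]
This form vanishes on constants, and the first bound in \eqref{eq:shift} is
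clear. The second follows by moving $r+1-s\le s$ derivatives from $Ez$ to
$\chi_p\nabla^sEw$. There are no boundary terms, since $\chi_p$ has compact
support.

To prove \eqref{eq:coer}, let $w=\bar q$ and let $D$ be a cell of level $L$ that
meets the $h$-neighborhood of the region. For small $h$ we have $\chi_p=1$ on
$D^*$. Let $y$ be the averaged Taylor polynomial of degree $s-1$ of $Ew$ on $D^*$.
Since $\PP_Lw=w$, estimates \eqref{eq:local} and \eqref{eq:ls} and the
Bramble--Hilbert lemma give
\[
  \|\nabla^sw\|_{L^\infty(D)}
  \lesssim h^{-s-d/2}\|w-y\|_{L^2(D^\circ)}
  \lesssim h^{-d/2}\|\nabla^sEw\|_{L^2(D^*)} .
\]
Summation with \eqref{eq:cells} proves \eqref{eq:coer}.

For the sparsity, note that the shifts with $l_i\le h$ move points by $O(h)$,
and that a ball of radius $Ch$ meets only a bounded number of the layers $A_i$
and $\tilde A_i$ with $l_i>h$. So each $E\varphi_\nu$ is supported in a bounded
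number of balls of radius $O(h)$, and only a bounded number of the functions
$E\varphi_{\nu'}$ are nonzero on any such ball. This completes the proof of
Lemma~\ref{lem:diss}.

\section{The Constraints for Elements with LGL Quadrature}\label{app:lgl}

Assume \eqref{eq:regular}. Then $Q_e(1)\simeq|e|\simeq h_e^d$ and
$|\partial e|\lesssim h_e^{d-1}$, with constants that now depend on those in
\eqref{eq:regular}.

Choose $Q_m$ to be a positive rule that integrates exactly the constant $1$ and
the functions $n_jy$, for all polynomials $y$ of degree at most $2N$. On a flat
parallelogram the Gauss rule with $N+1$ points in each direction does this. Such
a rule exists on every mortar by Tchakaloff's theorem in the form
of~\cite{BT}: given $\nu$ integrable functions on a finite measure space, there
is a positive rule with at most $\nu$ nodes that integrates them exactly. Thus
Constraint~\ref{con:w} holds.

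Let $j=0$ or $j=2N$, and let $y$ be the Taylor polynomial of $G$ of degree $j$ at
$x_e$. The divergence theorem and the exactness of $Q_m$ give
\[
  \delta_e(G)=\Bigl(Q_e-\int_e\Bigr)\dv G
  +\sum_{m\subset\partial e}\Bigl(\int_m-Q_m\Bigr)\,n^e\cdot(G-y).
\]
The sum is bounded by a multiple of
$|\partial e|\,h_e^{j+1}\|\nabla^{j+1}G\|_{L^\infty(K_e)}$. The first term is the
error of the tensor product LGL rule for $J^e\,(\dv G)\circ x^e$ on the reference
element. The one-dimensional rule is positive and exact for degree $2N-1$, so this
error is bounded by a multiple of the largest derivative of order $j$ of the
integrand. By \eqref{eq:regular} and the chain rule, these derivatives are
$O(h_e^{d+j})\|\nabla G\|_{W^{j,\infty}(K_e)}$. Hence
Constraint~\ref{con:k} holds with $k=2N$.

\end{document}
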